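\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,esint}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vH}{\vec{H}}
\newcommand{\vW}{\vec{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Sharp asymptotic estimates for the Willmore flow]{Sharp asymptotic estimates\\ for the Willmore flow of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

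\begin{abstract}
Kuwert and Scheuer bounded the change of area, barycenter and quadratic moment along the Willmore flow by the initial energy $\E$, provided that $\E$ is small. They asked for a similar estimate of the $3$-plane containing the limit sphere. We prove this estimate, and we extend all the bounds to the whole energy range in which the flow is guaranteed to converge. In $\R^3$ they hold for $\E\le 8\pi$ with an absolute constant. We then give explicit formulae for the center, the radius and the $3$-plane of the limit sphere, whose error is of order $\E^{3/2}$ instead of $\E$. As an application we find the best constants for area, quadratic moment, volume and total mean curvature in $\R^3$ as $\E\to0$.
\end{abstract}

\keywords{Willmore flow; Limit sphere; Gradient inequality}
\maketitle

\section{Introduction}

The study of the Willmore flow near round spheres goes back to Kuwert and Sch\"atzle \cite{KS01,KS02} and Simonett \cite{Simonett}. In this paper we ask how precisely the limit of the flow can be read off from the initial surface.

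Let $f\colon\bbS^2\to\R^n$ be a smooth immersion with metric $g$, area measure $\mu$ and second fundamental form $A=A^\circ+\frac12\vH\otimes g$. We use the energies
$$
\E(f)=\int_{\bbS^2}|A^\circ|^2\,d\mu,\qquad
\W(f)=\frac14\int_{\bbS^2}|\vH|^2\,d\mu=4\pi+\frac12\,\E(f).
$$
The $L^2$ gradient of $\E$ is
$$
\vW(f)=\Delta^\perp\vH+Q(A^\circ)\vH,\quad\mbox{ where }Q(A^\circ)\phi=\la A^\circ_{ij},\phi\ra A^\circ_{ij},
$$
and the Willmore flow is the equation $\partial_tf=-\vW(f)$. If $\E(f_0)$ is small, the flow starting at $f_0$ exists for all times and converges smoothly to a round sphere \cite{KS01}. Kuwert and Scheuer considered the area, the barycenter and the quadratic moment
$$
\cA(f)=\int_{\bbS^2}d\mu,\qquad \cC(f)=\fint_{\bbS^2}f\,d\mu,\qquad
\cQ(f)=\fint_{\bbS^2}|f-\cC(f)|^2\,d\mu,
$$
and for $n=3$ also the enclosed volume $\cV$ and the total mean curvature $\cH$.

\begin{theorem}[{\cite[Thm. 1.2]{KSc}}]\label{thmKSc}
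There is an $\ve_0(n)>0$ such that, if $\cA(f_0)=4\pi$ and $\E(f_0)<\ve_0$, then along the flow $\cA$, $\cC$ and $\cQ$ differ from their initial values by at most $C(n)\,\E(f_0)$. For $n=3$ the same is true for $\cV$ and $\cH$.
\end{theorem}

This locates the center and the radius of the limit sphere up to an error $C\E(f_0)$. For $n\ge4$ the limit also depends on a $3$-plane, and estimating this plane was left open in \cite[Rem. 1.1]{KSc}. We do so by viewing volume and total mean curvature as $3$-vectors. Orient $\bbS^2$, let $e_1,e_2\in\R^n$ be a positive orthonormal tangent frame, and put
$$
\vec\cV(f)=\frac13\int_{\bbS^2}f\wedge e_1\wedge e_2\,d\mu,\qquad
\vec\cH(f)=-\int_{\bbS^2}\vH\wedge e_1\wedge e_2\,d\mu .
$$
Both are invariant under translations, and for $n=3$ they reduce to $\cV$ and $\cH$. On a round sphere of radius $R$ they equal $\frac{4\pi}{3}R^3\xi$ and $8\pi R\,\xi$, where $\xi$ is the unit $3$-vector of its oriented $3$-plane.

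We also remove the smallness assumption. Define
$$
\Lambda_n=\min\Big\{8\pi,\ \inf\{\E(f): f\colon\bbS^2\to\R^n\mbox{ is Willmore and not round}\}\Big\}.
$$
This number is positive by \cite{KS01}, and $\Lambda_3=\Lambda_4=8\pi$ by Bryant \cite{Bryant} and Montiel \cite{Montiel}. In $\R^3$ there is no Willmore sphere with $\E=8\pi$ either \cite{Bryant}. We call $\Lambda$ \emph{admissible} if $\Lambda<\Lambda_n$, or if $n=3$ and $\Lambda=8\pi$.

\begin{theorem}[stability]\label{thmmain}
Let $\Lambda$ be admissible, and let $f_0\colon\bbS^2\to\R^n$ be a smooth immersion with $\cA(f_0)=4\pi$ and $\E(f_0)\le\Lambda$. Then the Willmore flow of $f_0$ exists for all times, converges smoothly to a round sphere, and satisfies $C^{-1}\le\cA(f)\le C$ as well as
\begin{align}
\label{eqmain1}
|\cA(f)-\cA(f_0)|+|\cC(f)-\cC(f_0)|+|\cQ(f)-\cQ(f_0)|&\le C\,\E(f_0),\\
\label{eqmain2}
|\vec\cV(f)-\vec\cV(f_0)|+|\vec\cH(f)-\vec\cH(f_0)|&\le C\,\E(f_0).
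\end{align}
Here $C=C(n,\Lambda)$. In particular, for $n=3$ one absolute constant works for all $f_0$ with $\E(f_0)\le8\pi$.
\end{theorem}

Letting $t\to\infty$ answers the question of Kuwert and Scheuer.

\begin{corollary}[limit sphere]\label{corlimit}
The center $x_\infty$, the radius $R$ and the unit $3$-vector $\xi$ of the limit sphere satisfy
$$
|x_\infty-\cC(f_0)|+|R-1|+\Big|\xi-\frac{3}{4\pi}\vec\cV(f_0)\Big|+\Big|\xi-\frac1{8\pi}\vec\cH(f_0)\Big|\le C\,\E(f_0).
$$
\end{corollary}

The linear order in these estimates cannot be improved, see Theorem \ref{thmbest}. However, the leading error term can be computed. For $f_0$ of small energy, with $g$ and $\mu$ induced by $f_0$, put
$$
y=f_0-\cC(f_0),\qquad \hat y=\frac{y}{|y|},\qquad
\rho=\exp\fint_{\bbS^2}\log|y|\,d\mu,\qquad \ell=\log\frac{|y|}{\rho}.
$$
As $\ell$ has mean zero, we can solve $\Delta_g\zeta=\ell$. Regarding $\nabla\zeta$ as a vector in $\R^n$, we define a linear map $M\colon\R^n\to\R^n$ by
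$$
Me=3\fint_{\bbS^2}\big\la\hat y+4\rho^{-1}\nabla\zeta,\,e\big\ra\,\hat y\,d\mu .
$$
Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors for the three largest eigenvalues of $MM^t$, and let
$$
Z=\cC(f_0)+\rho\,(4\Pi-{\rm Id})\fint_{\bbS^2}\ell\,\hat y\,d\mu .
$$

\begin{theorem}[limit sphere to second order]\label{thmsecond}
There are $\ve_0(n)>0$ and $C(n)<\infty$ such that the following holds if $\cA(f_0)=4\pi$ and $\E(f_0)<\ve_0$. The quantities above are well defined, and
\begin{equation}\label{eqsecond}
|x_\infty-Z|+|R-\rho|+|P-\Pi|\le C\,\E(f_0)^{3/2},
\end{equation}
where $P$ is the orthogonal projection onto the $3$-plane of $\xi$. For $n=3$ one may replace $Z$ by the center of mass of the solid enclosed by $f_0$.
\end{theorem}

Thus the limit radius is, to this order, the geometric mean of the distance to the barycenter. The exponent $3/2$ in \eqref{eqsecond} is optimal, see Remark \ref{remsharp}.

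\begin{remark}
No $\Lambda>\Lambda_n$ can be allowed in Theorem \ref{thmmain}. Below such a level there is either a stationary sphere which is not round, or one of Blatt's singular examples \cite{Blatt}. For $n\ge4$ we do not know whether $C(n,\Lambda)$ stays bounded as $\Lambda\nearrow\Lambda_n$.
\end{remark}

Convergence up to the level $8\pi$ is known for $n=3,4$, see \cite{KS04,Riviere}. Our concern is the estimates. Palmurella and Rivi\`ere \cite{PR} used Theorem \ref{thmKSc} to control a conformal parametrization along the flow, for $n=3$ and small energy. As in \cite{KSc}, our basic tool is to test the equation with conformal Killing fields. For Theorem \ref{thmsecond} we use them, together with one nonlocal correction, to construct a normal form: a complete set of quantities whose time derivatives are cubic.

The main obstacle to a uniform constant in $\R^3$ is that two spheres joined by a thin catenoidal neck are almost stationary, with energy close to $8\pi$. For the geometry of such surfaces see \cite{KL,SSW}. We prove a gradient inequality of \L ojasiewicz type which remains valid as the neck closes. Near a smooth Willmore surface such an inequality is due to Chill, Fa\v{s}angov\'a and Sch\"atzle \cite{CFS}, and for harmonic maps with bubbles it goes back to Topping \cite{Topping}. Our proof combines Simon's monotonicity identity \cite{Simon} with the nonzero flux of the catenoid. Such residues were used by Laurain and Rivi\`ere \cite{LR} to exclude catenoidal bubbles of Willmore surfaces.

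Section 2 lists the results we quote. The gradient inequality is established in Section 3, and Theorems \ref{thmmain} and \ref{thmsecond} are proved in Sections 4 and 5. Section 6 contains the best constants and a further application.

\section{Known estimates}

Norms and integrals refer to the induced metric unless stated otherwise, and $\nabla$ acts on normal fields by the normal connection. We abbreviate
$$
\kappa=\|A^\circ\|_{L^2}=\E^{1/2},\qquad \delta=\|\vW\|_{L^2},\qquad \sigma=\cA\,\delta .
$$
The quantity $\sigma$ is scale invariant, and $\E'=-\delta^2$ along the flow. By conformal invariance,
\begin{equation}\label{eqkilling}
\int_{\bbS^2}\la\vW,X\circ f\ra\,d\mu=0\quad\mbox{ for every conformal Killing field $X$ on $\R^n$.}
\end{equation}
The constant $\ve_0=\ve_0(n)\in(0,\Lambda_n)$ may be decreased from one statement to the next.

\begin{theorem}[{\cite[Prop. 2.6, Thm. 2.9]{KS01}, \cite[Thm. 2.3]{KSc}}]\label{thmks}
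If $\E(f)<\ve_0$, then
\begin{gather}
\label{eqks1}
\int_{\bbS^2}\big(|\nabla^2A|^2+|A|^2|\nabla A|^2+|A|^4|A^\circ|^2\big)\,d\mu\le C\delta^2,\\
\label{eqks2}
\|A^\circ\|_{L^\infty}^2\le C\cA\,\delta^2,\quad\mbox{ and hence }\quad\kappa\le C\sigma .
\end{gather}
\end{theorem}

\begin{theorem}[{\cite[Thm. 1.2]{KS02}}]\label{thmlife}
If $\int_{f_0^{-1}(B_r(x))}|A|^2\,d\mu\le\ve_0$ for all $x\in\R^n$, then the flow of $f_0$ exists at least for the time $c(n)\,r^4$.
\end{theorem}

\begin{theorem}[\cite{DM05,DM06,LS}]\label{thmrigid}
If $\cA(f)=4\pi$ and $\E(f)<\ve_0$, then there are a round unit sphere $S\subset\R^n$ and a conformal parametrization $\Phi\colon S\to f(\bbS^2)$, with metric $e^{2w}g_S$, such that
$$
\|\Phi-{\rm id}\|_{W^{2,2}(S)}+\|w\|_{L^\infty}\le C\kappa .
$$
\end{theorem}

The operator $\vW$ is the divergence of an $\R^n$-valued current \cite{Riviere}. On a punctured Willmore disc, the flux of this current around the puncture is called the residue.

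\begin{theorem}[\cite{KS04,Riviere,BR}]\label{thmremove}
Let a conformal Willmore immersion of the punctured disc have finite area and $A\in L^2$, and extend continuously to the puncture with multiplicity one. If the residue vanishes, then the extension is a smooth immersion.
\end{theorem}

Finally, we need Simon's monotonicity identity and its consequences \cite{Simon}. For $a\in\R^n$ put
$$
h_a=\frac12\vH+2\,\frac{(f-a)^\perp}{|f-a|^2},\quad\mbox{ so that }\quad
|h_a|^2=\frac14|\vH|^2+\Delta_g\log|f-a|^2\ \mbox{ where }f\ne a .
$$
The measure $|h_a|^2d\mu$ is the Willmore integrand of the surface inverted about $a$. On a compact domain $D$ with outer conormal $\eta$ and $a\notin f(\partial D)$, integration gives
\begin{equation}\label{eqmono}
\int_D|h_a|^2\,d\mu=\W(f|_D)-4\pi\,\#\big(f^{-1}(a)\cap D\big)+2\int_{\partial D}\frac{\la f-a,\eta\ra}{|f-a|^2}\,ds .
\end{equation}
For closed connected surfaces with $\W\le8\pi$ one has
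\begin{equation}\label{eqsimon}
\mu\big(f^{-1}(B_r(x))\big)\le Cr^2,\qquad ({\rm diam}\,f)^2\le C\cA(f).
\end{equation}

\section{A gradient inequality}

We first identify the blow-ups of almost stationary spheres.

\begin{lemma}\label{lemblowup}
Let $\Lambda$ be admissible, and let $f_k\colon\bbS^2\to\R^n$ satisfy $\E(f_k)\le\Lambda$ and $\delta(f_k)\to0$. Assume that $\max|A_k|=1$ is attained at a point which is mapped to the origin. Then a subsequence, based at this point and reparametrized, converges in $C^2_{\rm loc}$. The limit is a round sphere, or else $n=3$, $\Lambda=8\pi$ and the limit is a catenoid.
\end{lemma}

\begin{proof}
As $|A_k|\le1$, the surfaces are locally graphs over discs of fixed size, with uniform $C^{1,1}$ bounds, and $\Delta^\perp\vH_k=\vW_k-Q(A_k^\circ)\vH_k$ is locally bounded in $L^2$. Testing with $\vH_k$ times a cutoff function bounds $\vH_k$ in $W^{1,2}_{\rm loc}$. Interior estimates then bound, in turn, the graphs in $W^{3,2}$, the mean curvature in $W^{2,2}$, and the graphs in $W^{4,2}$.

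The embedding $W^{4,2}\subset C^2$ is compact. By the usual compactness theorem for immersions \cite{Breuning,KS01}, a subsequence converges in $C^2_{\rm loc}$ to a complete connected immersion $f_\infty\colon\Sigma\to\R^n$. It is Willmore, hence smooth. It has $A\in L^2$, and $|A|=1$ at the base point. Compact subdomains of $\Sigma$ embed into $\bbS^2$. If $\Sigma$ is compact, then $f_\infty$ is a Willmore sphere with $\E\le\Lambda$, and therefore round.

Suppose that $\Sigma$ is not compact. By \cite{Huber,MS} it is conformally a sphere with $p\ge1$ punctures. At the $j$-th end $|f_\infty|$ is comparable to $|z|^{m_j}$ as $z\to\infty$, for an integer $m_j\ge1$, and the total curvature is $2\pi(2-p-m)$ with $m=\sum m_j$. Choose a point $a$ which lies on none of the surfaces. By \eqref{eqmono} and Fatou's lemma,
\begin{equation}\label{eqends}
\W(f_\infty)+4\pi m=\int_\Sigma|h_a|^2\,d\mu\le\liminf_{k\to\infty}\W(f_k)\le4\pi+\frac\Lambda2 .
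\end{equation}

If $m=1$, we invert about $a$. This gives a Willmore sphere with one puncture, of multiplicity one. The residue vanishes, because a small circle around the puncture bounds a smooth Willmore disc on its other side. By Theorem \ref{thmremove} and \eqref{eqends} we obtain a smooth Willmore sphere with $\E\le\Lambda$, which is round. Then $f_\infty$ is a plane, a contradiction.

If $m\ge2$, then \eqref{eqends} forces $\Lambda=8\pi$, hence $n=3$, and also $m=2$ and $\vH\equiv0$. The total curvature of a complete minimal surface in $\R^3$ is a multiple of $4\pi$, so $p=2$ and the total curvature is $-4\pi$. Such a surface is a catenoid \cite{Osserman}.
\end{proof}

\begin{lemma}\label{lemneck}
Let $f_k\colon\bbS^2\to\R^3$ satisfy $\E(f_k)\le8\pi$ and $\sigma(f_k)\to0$, and suppose that $f_k$ converges to a catenoid as in Lemma \ref{lemblowup}. Then for large $k$
$$
8\pi-\E(f_k)\le C\,\sigma(f_k)^{4/3}.
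$$
\end{lemma}

\begin{proof}
We may assume that the catenoid is $\{x_1^2+x_2^2=\cosh^2x_3\}$, and we drop the index $k$. Let $\gamma\subset U\subset\bbS^2$ be the curve and the annulus corresponding to $\{x_3=0\}$ and $\{|x_3|<1\}$. Then $|f|\le2$ on $U$.

The curve $\gamma$ divides $\bbS^2$ into closed discs $\Sigma_\pm$. Let $p_\pm$ be a point of $f(\Sigma_\pm)$ of maximal norm, labelled so that $r:=|p_+|\le|p_-|$. We have $r\to\infty$, and \eqref{eqsimon} gives
\begin{equation}\label{eqsize}
\mu(\Sigma_\pm)\le C|p_\pm|^2,\qquad |p_-|^2\,\delta\le C\sigma .
\end{equation}
Fix a function $\chi$ with values in $[0,1]$, equal to $1$ on $\Sigma_+\setminus U$ and to $0$ on $\Sigma_-\setminus U$, and with $|\nabla\chi|+|\nabla^2\chi|\le C$. With $\eta$ the outer conormal of $\Sigma_+$, the flux of the neck is
$$
F=\int_\gamma\eta\,ds=\int_{\Sigma_+}\vH\,d\mu,\qquad |F|\to2\pi .
$$

\emph{Energy estimate:} Write $a^*=a/|a|^2$, and let $a_\pm\in f(\Sigma_\pm)$ with $|a_\pm|\ge4$. We add the identities \eqref{eqmono} for the two discs. On $\gamma$ we have $(f-a_\pm)^*=-a_\pm^*+O(|a_\pm|^{-2})$, and so
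\begin{equation}\label{eqtwodiscs}
8\pi-\W(f)+\sum_\pm\int_{\Sigma_\pm}|h_{a_\pm}|^2\,d\mu\le-2\la a_+^*-a_-^*,F\ra+C\sum_\pm|a_\pm|^{-2}.
\end{equation}
Now $\W(f)\le8\pi$. Taking one of the two points to be $p_+$ or $p_-$, we get
\begin{equation}\label{eqha}
\int_{\Sigma_\pm}|h_a|^2\,d\mu\le\frac{C}{\min\{|a|,r\}}\quad\mbox{ for }a\in f(\Sigma_\pm),\ |a|\ge4 .
\end{equation}
Since $|\vH|\le2|h_{p_\pm}|+C/r$ on $U$, it follows that $\int_U|\vH|\,d\mu\le Cr^{-1/2}$.

\emph{Flux estimate:} For any field $\phi\colon\bbS^2\to\R^3$, varying $\vH=\Delta_gf$ gives
$$
\int\la\vW,\phi\ra\,d\mu=\int\Big(\la\vH,\Delta_g\phi\ra-2\la\vH,A_{ij}\ra\la e_i,\partial_j\phi\ra+\frac12|\vH|^2\la e_i,\partial_i\phi\ra\Big)\,d\mu .
$$
Consider the conformal Killing field $Y_q(x)=|x|^2q-2\la q,x\ra x$. The symmetric part of $DY_q$ is a multiple of the identity. For $\phi=Y_q\circ f$ the terms containing $DY_q$ therefore cancel, and the integrand equals $\la\vH,D^2Y_q(e_i,e_i)\ra=4\la q,\vH\ra$. For $\phi=\chi\,Y_q\circ f$, the terms with derivatives of $\chi$ are supported in $U$ and bounded by $C|q||\vH|$. Hence
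\begin{equation}\label{eqflux}
\int\la\vW,\chi\,Y_q\circ f\ra\,d\mu=4\la q,F\ra+O\big(|q|\,r^{-1/2}\big).
\end{equation}
For $q=F/|F|$ the left hand side is at most $Cr^3\delta$. By \eqref{eqsize} we conclude that
\begin{equation}\label{eqr}
r^{-1}\le C\sigma .
\end{equation}

\emph{Opening the neck:} For $p\ne0$ and $a\in\R^3$ let
$$
X_{p,a}(x)=\frac{|x-p|^2(x-a)-|x-a|^2(x-p)}{|p|^2}.
$$
Then $X_{p,0}(x)=x+Y_{p^*}(x)$, and along $f$ we have
$$
X_{p,a}^\perp=\frac{|f-p|^2|f-a|^2}{2|p|^2}\,(h_a-h_p).
$$
Take $p=p_\pm$, and choose $a\in f(\Sigma_\pm)$ with $|a|=r^{2/3}$, which is possible as $\Sigma_\pm$ is connected. On $\Sigma_\pm$ we have $|f|\le|p|$, so that $|X_{p,a}-X_{p,0}|\le C|a|$. From \eqref{eqsize} and \eqref{eqha} we obtain
$$
\|X_{p,0}^\perp\|_{L^2(\Sigma_\pm)}\le C|p|^2|a|^{-1/2}+C|a||p|\le C|p_-|^2\,r^{-1/3}.
$$
Now put $q=p_+^*-p_-^*$ and
$$
\phi=\chi X_{p_+,0}+(1-\chi)X_{p_-,0}=X_{p_-,0}+\chi Y_q .
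$$
As $\phi$ is bounded on $U$, we get $\|\phi^\perp\|_{L^2}\le C|p_-|^2r^{-1/3}$. We apply \eqref{eqtwodiscs} with $a_\pm=p_\pm$, and then \eqref{eqflux} and \eqref{eqkilling}. Using $|q|\le2/r$, this yields
$$
8\pi-\W(f)\le\frac12\Big|\int\la\vW,\phi\ra\,d\mu\Big|+Cr^{-3/2}\le C\sigma\,r^{-1/3}+Cr^{-3/2}.
$$
The claim follows from \eqref{eqr}.
\end{proof}

\begin{theorem}\label{thmgrad}
If $f\colon\bbS^2\to\R^n$ satisfies $\E(f)\le\Lambda<\Lambda_n$, then with $C=C(n,\Lambda)$
\begin{equation}\label{eqgrad1}
\E^{1/2}\le C\sigma,\qquad \|A\|_{L^\infty}^2\le C\big(\delta+\cA^{-1}\big).
\end{equation}
If $n=3$ and $\E(f)\le8\pi$, then with an absolute constant
\begin{equation}\label{eqgrad2}
\E^{1/2}\,(8\pi-\E)^{3/4}\le C\sigma .
\end{equation}
\end{theorem}

\begin{proof}
All three inequalities are scale invariant. We argue by contradiction along sequences with $\max|A_k|=1$, for which $\cA(f_k)\ge\int|A_k|^2\,d\mu\ge8\pi$.

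If the curvature bound fails, then $\delta(f_k)\to0$ and $\cA(f_k)\to\infty$. This contradicts the convergence to a round sphere in Lemma \ref{lemblowup}.

By \eqref{eqks2}, the other two inequalities can only fail along a sequence with $\E(f_k)\ge\ve_0$. Then $\sigma(f_k)\to0$, hence $\delta(f_k)\to0$, and the limit in Lemma \ref{lemblowup} is not a round sphere. This is impossible for $\Lambda<\Lambda_n$. For $n=3$ the limit is a catenoid, and Lemma \ref{lemneck} gives the contradiction.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}

We may assume that $f_0$ is not round. Let $[0,T)$ be the maximal interval of existence. Since $f_0$ is not Willmore, we have $\E(f(t))<\Lambda_n$ for $t>0$.

\emph{Area and barycenter bounds:} We have $\delta/\cA=-\E'/\sigma$. The function $E^{-1/2}(8\pi-E)^{-3/4}$ is integrable on $(0,8\pi)$, so Theorem \ref{thmgrad} implies
\begin{equation}\label{eqlength}
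\int_0^T\frac{\delta}{\cA}\,dt\le C(n,\Lambda).
\end{equation}
The first variation formula and \eqref{eqkilling} give
$$
\cA'=\int\la\vH,\vW\ra\,d\mu,\qquad \cC'=\fint(f-\cC)\la\vH,\vW\ra\,d\mu .
$$
Thus $|(\log\cA)'|\le C\delta/\cA$, and \eqref{eqlength} yields $C^{-1}\le\cA\le C$. By \eqref{eqsimon} the diameter is bounded. So $|\cC'|\le C\delta/\cA$, and $|\cC(f)-\cC(f_0)|\le C$.

\emph{Convergence:} Suppose that $T<\infty$, and fix $t_1\in(0,T)$. From \eqref{eqgrad1} and $\int\delta^2\,dt\le\Lambda$ we get $\int_{t_1}^T\|A\|_{L^\infty}^4\,dt<\infty$. But Theorem \ref{thmlife} and \eqref{eqsimon} show that $\|A(t)\|_{L^\infty}^4\ge c/(T-t)$. Hence $T=\infty$. By \eqref{eqgrad1} and the area bound we have $\E'\le-c\,\E$ for $t\ge t_1$. The energy thus drops below $\ve_0$, and the flow converges by \cite{KS01}.

The bounds on area and diameter also bound $\cQ$, $\vec\cV$ and $\vec\cH$. This proves \eqref{eqmain1} and \eqref{eqmain2} when $\E(f_0)\ge\ve_0$. From now on let $\E(f_0)<\ve_0$. Then \eqref{eqmain1} is Theorem \ref{thmKSc}, and it remains to prove \eqref{eqmain2}.

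Fix a constant $3$-form $\omega$ with $|\omega|\le1$. Let $J$ be the rotation of the tangent plane with $Je_1=e_2$. We define a normal field $N$ and a normal-valued $1$-form $B$ by
$$
\la N,\psi\ra=\omega(\psi,e_1,e_2),\qquad \la B_i,\psi\ra=\frac12\,\omega(\psi,\vH,Je_i)\qquad\mbox{ for normal vectors }\psi .
$$
We also put $G=|\nabla A|+|A||A^\circ|$.

\begin{lemma}\label{lemcancel}
On any immersed sphere we have
\begin{gather}
\label{eqN}
\nabla_iN=B_i+O(|A^\circ|),\qquad \Delta^\perp N=\nabla_iB_i+O(G),\\
\label{eqB}
\nabla_jB_i=\frac14\,g_{ij}\big(\la N,\vH\ra\vH-|\vH|^2N\big)+O(G).
\end{gather}
Moreover, for every smooth function $\varphi$,
\begin{equation}\label{eqcancel}
\Big|\int\varphi\,\la\vW,N\ra\,d\mu\Big|\le C\int\big(|\varphi||A^\circ|+|\nabla\varphi|\big)\,G\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
We compute at a point where $e_1,e_2$ and $\psi$ are parallel. First,
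$$
\la\nabla_iN,\psi\ra=\omega(\psi,A_{ij},Je_j)=\la B_i,\psi\ra+\omega(\psi,A^\circ_{ij},Je_j),
$$
which implies \eqref{eqN}. Next, using $\omega(\psi,e_k,Je_i)=g_{ki}\la N,\psi\ra$, we find
\begin{align*}
2\la\nabla_jB_i,\psi\ra={}&\omega(\psi,\nabla_j\vH,Je_i)+\omega\big(\psi,\vH,A(e_j,Je_i)\big)\\
&+\la\psi,A_{ij}\ra\la N,\vH\ra-\la\vH,A_{ij}\ra\la N,\psi\ra .
\end{align*}
The trace part of $A$ does not contribute to the second term, since $\omega(\psi,\vH,\vH)=0$. This gives \eqref{eqB}.

By \eqref{eqN} and an integration by parts, the integral in \eqref{eqcancel} equals $-\int\varphi\la\nabla_i\vH,B_i\ra\,d\mu$, up to terms bounded by the right hand side. The Codazzi equation $\nabla_i\vH=2\nabla_jA^\circ_{ij}$ turns this into
$$
2\int\big\la A^\circ_{ij},\,\varphi\,\nabla_jB_i+(\nabla_j\varphi)B_i\big\ra\,d\mu .
$$
The leading term in \eqref{eqB} is pure trace, so it drops out, and \eqref{eqcancel} follows.
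\end{proof}

By Codazzi we have $|\nabla A|\le C|\nabla A^\circ|$. Also $\int|\nabla A^\circ|^2\le C\kappa\|\nabla^2A\|_{L^2}$ and $\int|A|^2|A^\circ|^2\le\kappa\,\||A|^2A^\circ\|_{L^2}$. Theorem \ref{thmks} and the area bound therefore give
\begin{equation}\label{eqG}
\||A|G\|_{L^2}\le C\delta,\qquad \|G\|_{L^2}^2\le C\kappa\delta,\qquad \kappa\le C\delta .
\end{equation}

\emph{Volume estimate:} The first variation of $\omega(\vec\cV)$ in the direction $\phi$ is $\int\la\phi,N\ra\,d\mu$. Taking $\varphi=1$ in \eqref{eqcancel}, we obtain
\begin{equation}\label{eqVprime}
|\vec\cV'|\le C\kappa\,\|G\|_{L^2}\le C\delta\,\|G\|_{L^2}.
\end{equation}

\emph{Mean curvature estimate:} For a normal velocity $\phi$ one has
\begin{gather*}
(\partial_t\vH)^\perp=\Delta^\perp\phi+Q(A^\circ)\phi+\tfrac12\la\vH,\phi\ra\vH,\\
\partial_t(e_1\wedge e_2\,d\mu)=\big(\nabla_i\phi\wedge Je_i-\la\vH,\phi\ra\,e_1\wedge e_2\big)\,d\mu .
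\end{gather*}
Integrating by parts and using \eqref{eqN} and \eqref{eqB}, we get
\begin{align*}
-\omega(\vec\cH)'&=\int\Big\la\phi,\ \Delta^\perp N+2\nabla_iB_i+Q(A^\circ)N-\tfrac12\la N,\vH\ra\vH\Big\ra\,d\mu\\
&=\int\Big\la\phi,\ \la N,\vH\ra\vH-\tfrac32|\vH|^2N+O(G)\Big\ra\,d\mu .
\end{align*}
Now let $\phi=-\vW$. By \eqref{eqcancel} with $\varphi=|\vH|^2$, the second term contributes at most $C\int|A|G^2\,d\mu$. Since $\la B_i,\vH\ra=0$, we have $|\nabla\la N,\vH\ra|\le CG$, so one integration by parts gives the same bound for the first term. With \eqref{eqG} we arrive at
\begin{equation}\label{eqHprime}
|\vec\cH'|\le C\delta\,\|G\|_{L^2}.
\end{equation}
By \eqref{eqG}, the right hand sides of \eqref{eqVprime} and \eqref{eqHprime} are at most $C\delta^2=-C\E'$. Integration in time proves \eqref{eqmain2}, and with it Theorem \ref{thmmain}. \qed

\section{Proof of Theorem \ref{thmsecond}}

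The quantities in the theorem transform naturally under similarities, and $R=1+O(\E(f_0))$. We may therefore assume that the limit is the unit sphere $S\subset\R^3\times\{0\}$. Let $E_1,\dots,E_n$ be the standard basis. In this section $i\le3<\alpha$, and $\hat x=x/|x|$.

At each time, Theorem \ref{thmrigid} provides a round sphere close to $f(t)$. Its center, radius and $3$-plane are determined up to $C\kappa$ by the values of $\cC$, $\cA$ and $\vec\cV$ at $f(t)$. By Corollary \ref{corlimit}, applied to $f(t)$, this sphere is $C\kappa$-close to $S$. Hence the estimate of Theorem \ref{thmrigid} holds with our fixed sphere $S$ at all times. In particular,
\begin{equation}\label{eqclose}
d:={\rm dist}(f,S)\le C\kappa,\qquad \|\vH+2f\|_{L^2}\le C\kappa .
\end{equation}
Furthermore, the tangent planes of $f$ differ from those of $S$ at the nearest point by at most $C\kappa$ in $L^4$. The conformal factor is bounded, so the solution of $\Delta_gz=h$ with mean zero satisfies
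\begin{equation}\label{eqpoisson}
\|\nabla z\|_{L^\infty}\le C\|h\|_{L^\infty},\qquad \|z\|_{L^\infty}+\|\nabla z\|_{L^2}\le C\|h\|_{L^2}.
\end{equation}

Let $L=\Delta_S(\Delta_S+2)$. On spherical harmonics of degree $l$, the operators $-\Delta_S$ and $L$ have the eigenvalues
$$
\lambda_l=l(l+1),\qquad \beta_l=(l-1)\,l\,(l+1)(l+2).
$$

\begin{lemma}\label{lemgraph}
There is a $\delta_0(n)>0$ such that, at times when $\delta<\delta_0$, the surface is the normal graph over $S$ of a field $\psi=u\,x+v_\alpha E_\alpha$ with
$$
\|\psi\|_{W^{4,2}}\le C\delta,\qquad \big\|\vW-(Lu)\,x-(Lv_\alpha)E_\alpha\big\|_{L^2}\le C\delta^2 .
$$
\end{lemma}

\begin{proof}
By \eqref{eqgrad1}, Lemma \ref{lemblowup} and \eqref{eqclose}, the surface is a normal graph with $\|\psi\|_{C^2}$ as small as we like, if $\delta_0$ is small. Write $L\psi=(Lu)\,x+(Lv_\alpha)E_\alpha$. This is the linearization of $\vW$ at $S$. As $\vW$ is affine in the derivatives of order three and four,
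$$
\|\vW-L\psi\|_{L^2}\le C\|\psi\|_{C^2}\|\psi\|_{W^{4,2}} .
$$
We also have $\|\psi\|_{W^{4,2}}\le C(\|L\psi\|_{L^2}+\|\psi\|_{L^2})$ and $\|\psi\|_{L^2}\le C\kappa\le C\delta$. Absorbing gives the first bound, and $W^{4,2}\subset C^2$ then gives the second.
\end{proof}

Now put $s=\log|f|$, and let $z$ solve $\Delta_gz=s-\bar s$, where $\bar s$ is the mean of $s$.

\begin{lemma}\label{lemconserved}
Each of the integrals
\begin{equation}\label{eqI}
\int s\,d\mu,\qquad\int s\hat f_i\,d\mu,\qquad\int\hat f_\alpha\,d\mu,\qquad
\int\hat f_\alpha\big(\hat f_i+4\la\nabla z,E_i\ra\big)\,d\mu
\end{equation}
has a time derivative bounded by $C\kappa\delta^2$.
\end{lemma}

\begin{proof}
Recall that $\kappa\le C\delta$, so errors of size $\kappa^2\delta$ are acceptable.

\emph{Local terms:} Let $\Psi$ be a smooth function near $S$ which vanishes on $S$. By \eqref{eqclose},
$$
\frac{d}{dt}\int\Psi\circ f\,d\mu=-\int\la\vW,D\Psi-\Psi\vH\ra\,d\mu=-\int\la\vW,D\Psi+2\Psi f\ra\,d\mu+O(\kappa^2\delta).
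$$
For vector fields near $S$, we write $\equiv$ for equality up to $O(d^2)$ and up to vectors of size $O(d)$ which are tangent to $S$ at the nearest point. Along $f$, the normal part of such an error has $L^2$ norm at most $C\kappa^2$. An example is $\log|x|\,(E_i-\hat x_i\hat x)\equiv0$.

Let $K_j(x)=x_jx+\frac12(1-|x|^2)E_j$ for $1\le j\le n$. These are conformal Killing fields. Expanding in $\log|x|$ and $x_\alpha$, which are both $O(d)$, we find
\begin{align*}
\Psi&=\log|x|:& D\Psi+2\Psi x&\equiv x,\\
\Psi&=\hat x_i\log|x|:& D\Psi+2\Psi x&\equiv x_i\hat x\equiv K_i,\\
\Psi&=\hat x_\alpha:& D\Psi+2\Psi x&\equiv E_\alpha+K_\alpha,\\
\Psi&=\hat x_i\hat x_\alpha:& D\Psi+2\Psi x&\equiv(x_iE_\alpha-x_\alpha E_i)+2\hat x_i\big(\hat x_\alpha\hat x-\log|x|\,E_\alpha\big).
\end{align*}
In view of \eqref{eqkilling}, this settles the first three integrals.

\emph{The nonlocal term:} Fix $i$ and $\alpha$, and put $v=\hat f_\alpha$ and $I=\int v\la\nabla z,\nabla f_i\ra\,d\mu$. Let $\theta$ be the solution with mean zero of $\Delta_g\theta={\rm div}(v\nabla f_i)$. By \eqref{eqclose} and \eqref{eqpoisson}, the functions $s$, $v$, $\theta$, $|\nabla z|$ are $O(\kappa)$ in $L^\infty$, and $\nabla v$, $\nabla\theta$ are $O(\kappa)$ in $L^2$.

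For $\phi=-\vW$ we have $\partial_t(g^{jk}d\mu)=2\la A^{\circ jk},\phi\ra\,d\mu$. We differentiate $I$, and we eliminate $\partial_tz$ by testing the differentiated equation for $z$ with $\theta$. The result is
\begin{align*}
I'={}&\int\big(\partial_tv\,\la\nabla z,\nabla f_i\ra-\theta\,\partial_ts\big)\,d\mu-\int\phi_i\,{\rm div}(v\nabla z)\,d\mu\\
&+2\int\big\la A^\circ(\nabla z,v\nabla f_i-\nabla\theta),\phi\big\ra\,d\mu+\int(s-\bar s)\,\theta\,\la\vH,\phi\ra\,d\mu .
\end{align*}
The last three integrals are $O(\kappa\delta^2)$, where we use \eqref{eqks2} for the one containing $A^\circ$. Also $\partial_tv=\phi_\alpha+O(\kappa|\phi|)$ and $\partial_ts=\la\hat f,\phi\ra+O(\kappa|\phi|)$. So the derivative of the fourth integral in \eqref{eqI} is $-\int\la\vW,Y\ra\,d\mu+O(\kappa\delta^2)$, with
$$
Y=\big(2\hat f_iv-4\theta\big)\hat f+\big(4\la\nabla z,\nabla f_i\ra-2\hat f_is\big)E_\alpha,\qquad\|Y\|_{L^2}\le C\kappa .
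$$

If $\delta\ge\delta_0$, then $|\int\la\vW,Y\ra\,d\mu|\le C\kappa\delta\le C\kappa\delta^2$, and we are done. Otherwise we apply Lemma \ref{lemgraph}. We replace $g$, $f$, $s$, $v$ by $g_S$, $x$, $u$, $v_\alpha$ in $Y$ and in the equations for $z$ and $\theta$. Since $\|\psi\|_{C^2}\le C\delta$ and $\|\psi\|_{L^\infty}\le C\kappa$, this changes $Y$ by $O(\kappa\delta)$ in $L^2$. Therefore
\begin{equation}\label{eqbilinear}
\int\la\vW,Y\ra\,d\mu=2\int_Sx_i\,(v_\alpha Lu-uLv_\alpha)+4I_0(Lu,v_\alpha)+4I_0(u,Lv_\alpha)+O(\kappa\delta^2),
\end{equation}
where $I_0(u,v)=\int_Sv\,\la\nabla\Delta_S^{-1}(u-\bar u),\nabla x_i\ra$.

We claim that the bilinear expression in \eqref{eqbilinear} vanishes identically. Let $u$ and $v$ be spherical harmonics of degrees $l$ and $k$, and put $c=\int_Sx_iuv$. Then
$$
\int_Sv\,\la\nabla u,\nabla x_i\ra=\tfrac12(\lambda_l+2-\lambda_k)\,c,
$$
and $c=0$ unless $|k-l|=1$. So let $|k-l|=1$ and $m=\max\{k,l\}$. If $m=1$, then $Lu=Lv=0$. If $m\ge2$, then $I_0(u,v)=\frac{k-l}{m}\,c$, and the expression equals
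$$
(k-l)\,c\,\Big(\frac4m(\beta_m+\beta_{m-1})-2(\beta_m-\beta_{m-1})\Big).
$$
This is zero, because $\beta_m+\beta_{m-1}=2m^2(m^2-1)$ and $\beta_m-\beta_{m-1}=4m(m^2-1)$.
\end{proof}

The integrals \eqref{eqI} tend to zero as $t\to\infty$, and $\kappa\delta^2=-\frac23(\E^{3/2})'$. Hence they are $O(\kappa^3)$ at $t=0$. From now on all quantities refer to $f=f_0$. We write $P^\perp={\rm Id}-P$ and $a=\cC(f_0)$, so that $a=O(\kappa^2)$ by Corollary \ref{corlimit}. Then
\begin{equation}\label{eqshift}
\log|y|=s-\la\hat f,a\ra+O(\kappa^3),\qquad \hat y=\hat f-a+\la\hat f,a\ra\hat f+O(\kappa^3).
\end{equation}
Theorem \ref{thmrigid} gives $\fint\hat f\,d\mu=O(\kappa)$ and $3\fint\hat f\otimes\hat f\,d\mu=P+O(\kappa)$.

\emph{Radius estimate:} Averaging the first equation in \eqref{eqshift} yields $\log\rho=O(\kappa^3)$.

\emph{Subspace estimate:} We have $\nabla\zeta-\nabla z=O(\kappa^2)$ by \eqref{eqpoisson}, and $P^\perp\hat y=O(\kappa)$. Therefore $M=P+O(\kappa)$ and $P^\perp MP^\perp=O(\kappa^2)$. By \eqref{eqshift},
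$$
\hat y_i\hat y_\alpha=\hat f_i\hat f_\alpha-a_\alpha\hat f_i+O(\kappa^3),
$$
so the fourth integral in \eqref{eqI} gives $P^\perp MP=O(\kappa^3)$. It follows that
$$
MM^t=P+O(\kappa),\qquad P^\perp MM^tP=O(\kappa^3).
$$
Thus $MM^t$ has three eigenvalues near $1$, while the others are near $0$, and it differs by $O(\kappa^3)$ from a symmetric matrix commuting with $P$. Hence $\Pi=P+O(\kappa^3)$.

\emph{Center estimate:} Put $b=\fint\ell\,\hat y\,d\mu$. By \eqref{eqshift} and the identity $f=e^s\hat f$,
$$
b=\fint s\hat f\,d\mu-\frac13Pa+O(\kappa^3),\qquad
P^\perp a=P^\perp\fint(1+s)\hat f\,d\mu+O(\kappa^3).
$$
The second and third integrals in \eqref{eqI} now give $3Pb=-Pa+O(\kappa^3)$ and $P^\perp b=P^\perp a+O(\kappa^3)$. So $(4P-{\rm Id})b=-a+O(\kappa^3)$, and $Z=O(\kappa^3)$. This proves \eqref{eqsecond}.

Finally let $n=3$. The surfaces are embedded by \cite{LY}. Denote by $\Omega$ the enclosed solid and by $\nu$ its outer normal. We have $K_i\equiv x_i\hat x$ and $\la\hat f,\nu\ra=1-\frac12|\nu-\hat f|^2$, so that $\|\la K_i\circ f,\nu\ra-f_i\|_{L^2}\le C\kappa^2$. By \eqref{eqkilling},
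$$
\frac{d}{dt}\int_\Omega x_i\,dx=-\int f_i\,\la\vW,\nu\ra\,d\mu=O(\kappa\delta^2).
$$
Integrating in time completes the proof of Theorem \ref{thmsecond}. \qed

\section{Applications}

The linearization of the previous section also yields the best constants for four of the quantities in Theorem \ref{thmKSc}.

\begin{theorem}[best constants]\label{thmbest}
Let $n=3$ and $\cA(f_0)=4\pi$. As $\E(f_0)\to0$ we have, uniformly in time and in $f_0$,
$$
|F(f)-F(f_0)|\le\big(c_F+o(1)\big)\,\E(f_0)\quad\mbox{ for }F\in\{\cA,\cQ,\cV,\cH\},
$$
where
$$
c_\cA=\frac1{12},\qquad c_\cQ=\frac1{24\pi},\qquad c_\cV=\frac1{24},\qquad c_\cH=\frac14 .
$$
None of these constants can be lowered.
\end{theorem}

\begin{proof}
We normalize as in Section 5. By \eqref{eqkilling} and an integration by parts,
$$
\cQ'=\fint\big(|f-\cC|^2-\cQ\big)\la\vH,\vW\ra\,d\mu,\qquad |\cA'|\le C\|G\|_{L^2}^2 .
$$
Together with \eqref{eqG}, \eqref{eqVprime}, \eqref{eqHprime} and \eqref{eqclose}, this shows that $|F'|\le C\kappa^{1/2}\delta^{3/2}$ in all four cases. For $\delta\ge\kappa^{1/2}$ we thus have $|F'|\le C\kappa^{1/4}\delta^2$.

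For $\delta<\kappa^{1/2}$ we use Lemma \ref{lemgraph}. Up to errors of size $O(\delta^2)$ in $L^2$, the gradients of $\cV$, $\cA$ and $\cH$ in the direction of the outer normal $\nu$ are
$$
1,\qquad 2-(\Delta_S+2)u,\qquad 2-2(\Delta_S+2)u .
$$
By \eqref{eqkilling} we may subtract multiples of $\la f,\nu\ra=1+u+O(\delta^2)$. Let $u_l$ be the component of $u$ of degree $l$, and put $m_l=\beta_l^2\|u_l\|_{L^2}^2$. Up to errors $O(\delta^3)$ we obtain $\delta^2=\sum_{l\ge2}m_l$ and $F'=\sum_{l\ge2}q_F(l)\,m_l$, where
$$
q_\cA(l)=-\frac{\lambda_l-4}{\beta_l},\qquad q_\cQ(l)=-\frac1{\pi\beta_l},\qquad
q_\cV(l)=\frac1{\beta_l},\qquad q_\cH(l)=-\frac{2(\lambda_l-3)}{\beta_l}.
$$
Each $|q_F|$ attains its maximum $c_F$ at $l=2$. Hence $|F'|\le(c_F+C\kappa^{1/4})\,\delta^2$ at all times, and the estimate follows by integration.

For sharpness we take $f_0=(1+h\,P_2(x_3))\,x$, where $P_2$ is the second Legendre polynomial and $h\to0$. Normalizing the area only changes the scale by a factor $1+O(h^2)$. The flow depends smoothly on $h$ on any fixed interval $[0,T]$, so there it is the graph of
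\begin{equation}\label{eqexample}
u=h\,e^{-24t}P_2(x_3)+O(h^2)\quad\mbox{ in }C^4 .
\end{equation}
Thus $|F(f(T))-F(f_0)|/\E(f_0)\to c_F(1-e^{-48T})$, and $T$ is arbitrary.
\end{proof}

\begin{remark}\label{remsharp}
The same example shows that the exponent in \eqref{eqsecond} is optimal. By symmetry $\cC\equiv0$. Define $\rho$ and $\ell$ at each time, and let $H$ be the scalar mean curvature. Then \eqref{eqkilling} gives
$$
(\log\rho)'=-\fint\la\vW,\nu\ra\Big(\la f,\nu\ra\big(|f|^{-2}-\rho^{-2}\big)+H\ell\Big)\,d\mu .
$$
On $[0,T]$ the expression in the large brackets equals $(H-2/\rho)\,\ell+O(h^3)=4u^2+O(h^3)$, with $u$ as in \eqref{eqexample}. Hence $(\log\rho)'=-96\fint_S u^3+O(h^4)$. The mean of $P_2^3$ is $2/35$, and the contribution of $[T,\infty)$ is controlled by Theorem \ref{thmsecond}. Letting first $h\to0$ and then $T\to\infty$, we find
$$
R-\rho(f_0)=-\frac{8}{105}\,h^3+o(h^3),
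$$
whereas $\E(f_0)$ is comparable to $h^2$.
\end{remark}

Finally, Kuwert and Scheuer noted that they had no flow proof of the curvature estimate of Lamm and Sch\"atzle \cite{LS} in higher codimension. The $3$-vector $\vec\cH$ provides one, since the proof of Theorem \ref{thmmain} does not use Theorem \ref{thmrigid}.

\begin{corollary}[Lamm and Sch\"atzle \cite{LS}]
For every immersion $f\colon\bbS^2\to\R^n$ with $\cA(f)=4\pi$ there is a measurable unit normal field $\vec n$ such that
$$
\int_{\bbS^2}|A-\vec n\otimes g|^2\,d\mu\le C(n)\,\E(f).
$$
\end{corollary}

\begin{proof}
Choose $\vec n$ such that $\vH=|\vH|\,\vec n$. The left hand side then equals
$$
\E(f)+\frac12\int(|\vH|-2)^2\,d\mu=2\,\E(f)+16\pi-2\int|\vH|\,d\mu .
$$
For $\E(f)\ge\ve_0$ the claim is immediate. For $\E(f)<\ve_0$, Corollary \ref{corlimit} yields $\int|\vH|\,d\mu\ge|\vec\cH(f)|\ge8\pi-C\E(f)$.
\end{proof}

\end{document}
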